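\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\mathbf e}
\newcommand{\D}{\Delta}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[The second power of an edge ideal]{A short proof of the Cohen-Macaulay criterion for the second symbolic power of an edge ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F55, 13C15, 13H10, 05E40}
\keywords{Symbolic powers, edge ideal, depth, Cohen-Macaulay, Buchsbaum}

\begin{abstract}
Hoang, Minh and Trung characterized the graphs whose edge ideal $I$ has a Cohen-Macaulay second symbolic power. We prove their theorem, over any field, by applying the depth lemma to a short exact sequence built from partial derivatives. The proof uses no simplicial homology and no induction.

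As applications, we recover their criteria for $I^2$ to be Cohen-Macaulay and for $I^{(2)}$ to be Buchsbaum.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $k$ and a squarefree monomial ideal $I$ of $S=k[x_1,\ldots,x_n]$. By results of Minh and N.~V.~Trung \cite{MT}, Varbaro \cite{Va}, and Terai and N.~V.~Trung \cite{TT}, a symbolic power $I^{(m)}$ with $m\ge3$ is Cohen-Macaulay exactly when $I$ is the Stanley-Reisner ideal of a matroid. The case $m=2$ is less rigid. For the edge ideal $I(G)$ of a graph $G$, it was settled by Hoang, Minh and T.~N.~Trung \cite[Theorem 2.2]{HMT}. In their statement, $\alpha$ is the independence number, and $G_{pq}$ is obtained from $G$ by deleting all neighbors of $p$ and all neighbors of $q$.

\medskip
\noindent{\bf Theorem \ref{Main}.}
{\it For a graph $G$ with independence complex $\D$, the following are equivalent:
\begin{itemize}
\item[(i)] $S/I(G)^{(2)}$ is Cohen-Macaulay.
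\item[(ii)] $\D$ is Cohen-Macaulay, and so is $\st_\D(p)\cup\st_\D(q)$ for every edge $pq$.
\item[(iii)] $G$ is Cohen-Macaulay, and for every edge $pq$ the graph $G_{pq}$ is Cohen-Macaulay with $\alpha(G_{pq})=\alpha(G)-1$.
\end{itemize}}
\medskip

The proof in \cite{HMT}, the only one we know, starts from the criterion \cite[Theorem 2.1]{MT}, which rests on Takayama's formula for local cohomology \cite{T}. That criterion asks for one complex to be Cohen-Macaulay for each set of vertices up to a certain size. These complexes are treated in four cases with a gluing lemma derived from Reisner's criterion, and an induction on the dimension then gives (iii).

We replace these steps by two direct observations about $I=I(G)$. Write $I_p=I:x_p$. First, the rings in (ii) are direct summands of $S/I^{(2)}$ over $k[x_1^2,\ldots,x_n^2]$. Second, differentiation gives an exact sequence
$$0\longrightarrow I/I^{(2)}\longrightarrow\bigoplus_{p}I_p/I\longrightarrow\bigoplus_{pq\in E(G)}k[\D(G_{pq})]\longrightarrow0,$$
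whose multigraded pieces have dimension at most two. The theorem then follows from the depth lemma.

Several ingredients come from earlier work. Splitting off summands over a subring of powers of the variables is the method that Monta\~no and N\'u\~nez-Betancourt \cite{MN} use to compare symbolic powers. The description of symbolic powers by derivatives goes back to Zariski and Nagata; see \cite{DDGHN}. The closest argument we know is that of Seyed Fakhari \cite[Section 4]{SF}. He shows that $I^{(2)}:x_px_q=I_p\cap I_q$, and he bounds $\depth S/I^{(2)}$ from below using the sequence \eqref{MV} and a filtration of $I/I^{(2)}$ by edges, whose factors involve further induced subgraphs. H\`a and Minh \cite{HM1,HM2} study quotients of symbolic powers and conormal modules by means of degree complexes. What we add is the exact sequence above, which we have not seen elsewhere, and the resulting proof.

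Section 1 fixes notation and recalls two lemmas on depth. Section 2 contains the whole proof of Theorem \ref{Main} and its consequence for $I^2$. Section 3, which is not needed for that proof, derives from the same sequence the results of \cite{HMT} on the local cohomology and the Buchsbaum property of $S/I^{(2)}$.

\section{Preliminary}

Let $\m=(x_1,\ldots,x_n)$. The depth of a finitely generated graded $S$-module $M$ is the least $i$ with $H^i_\m(M)\ne0$, and $\depth 0=\infty$. The support of a monomial $w$ is $\supp w=\{i : x_i \text{ divides } w\}$.

\begin{lem}[{\cite[Proposition 1.2.9]{BH}}]\label{depth}
An exact sequence $0\to A\to B\to C\to0$ of finitely generated graded $S$-modules satisfies
\begin{itemize}
\item[(a)] $\depth A\ge\min\{\depth B,\ \depth C+1\}$,
\item[(b)] $\depth B\ge\min\{\depth A,\ \depth C\}$,
\item[(c)] $\depth C\ge\min\{\depth A-1,\ \depth B\}$.
\end{itemize}
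\end{lem}

For a monomial ideal $L$ and a squarefree monomial $u$, let $L\langle u\rangle$ be the ideal spanned by the monomials $w$ with $uw^2\in L$. The next lemma is a form of the splitting used in \cite{MN}.

\begin{lem}\label{split}
As vector spaces, $H^i_\m(S/L)\cong\bigoplus_uH^i_\m(S/L\langle u\rangle)$, where $u$ runs over the squarefree monomials. In particular, $\depth S/L\langle u\rangle\ge\depth S/L$.
\end{lem}

\begin{proof}
Let $T=k[x_1^2,\ldots,x_n^2]$. Sorting monomials by the parities of their exponents gives $S/L=\bigoplus_u uT/(L\cap uT)$ as $T$-modules. The isomorphism $S\to T$, $x_i\mapsto x_i^2$, identifies the summand of $u$ with $S/L\langle u\rangle$. Since $(x_1^2,\ldots,x_n^2)S$ has radical $\m$, the local cohomology of $S/L$ can be computed over $T$.
\end{proof}

Let $G$ be a simple graph on $[n]=\{1,\ldots,n\}$ with edge set $E(G)$, and let $N(p)$ be the set of neighbors of $p$. The independent sets of $G$ form the complex $\D=\D(G)$, and their largest size is $\alpha(G)$. The star of a vertex is $\st_\D(p)=\{F : F\cup\{p\}\in\D\}$. A complex $\Gamma$ is Cohen-Macaulay if its Stanley-Reisner ring $k[\Gamma]$ is, and $G$ is Cohen-Macaulay if $\D(G)$ is. The graph with no vertices has ring $k$ and independence number $0$. The field is fixed but arbitrary, so our statements also hold when ``Cohen-Macaulay'' is read as ``Cohen-Macaulay over every field''.

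Throughout the paper,
$$I=I(G)=(x_px_q : pq\in E(G)),\qquad I_p=I:x_p,\qquad d=\alpha(G).$$
A monomial lies outside $I$ exactly when its support is independent. The minimal primes $P$ of $I$ are generated by variables, and we have $I=\bigcap P$ and $I^{(2)}=\bigcap P^2$. Both $S/I$ and $S/I^{(2)}$ have dimension $d$.

The ideal $I_p$ is the Stanley-Reisner ideal of $\st_\D(p)$. For an edge $pq$, put $G_{pq}=G\setminus(N(p)\cup N(q))$. A set lies in both $\st_\D(p)$ and $\st_\D(q)$ exactly when it is independent and misses $N(p)\cup N(q)$. Hence
\begin{equation}\label{dict}
S/(I_p\cap I_q)=k[\st_\D(p)\cup\st_\D(q)],\qquad S/(I_p+I_q)=k[\D(G_{pq})].
\end{equation}
Every independent set of $G_{pq}$ can be enlarged in $G$ by $p$, so
\begin{equation}\label{dim}
\dim S/(I_p+I_q)=\alpha(G_{pq})\le d-1.
\end{equation}

\section{Cohen-Macaulayness of the second power}

Call a vertex $p$ a \emph{center} of a monomial $u\in I$ if $x_p$ divides $u$ and $u/x_p\notin I$.

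\begin{lem}\label{center}
Let $u\in I$ be a monomial.
\begin{itemize}
\item[(a)] $u\in I^{(2)}$ if and only if $u$ has no center.
\item[(b)] If $p$ is a center of $u$, then $x_p$ has exponent $1$ in $u$. There are at most two centers, and if there are two they form an edge.
\end{itemize}
\end{lem}

\begin{proof}
(a) For a minimal prime $P$ of $I$, we have $u\notin P^2$ if and only if $u=x_pw$ for some $p$ and some monomial $w\notin P$. A monomial $w$ lies outside some $P$ if and only if $w\notin I$.

(b) The set $\supp u$ contains an edge, and $\supp(u/x_p)$ contains none. So $x_p^2$ does not divide $u$, and $p$ lies on every edge inside $\supp u$.
\end{proof}

The first two inequalities below are special cases of \cite[Corollary 1.3]{R} and \cite[Theorem 2.6]{HTT}. One argument gives all three.

\begin{lem}\label{ineq}
For every vertex $p$ and every edge $pq$,
$$\depth S/I_p\ge\depth S/I\ge\depth S/I^{(2)},\qquad \depth S/(I_p\cap I_q)\ge\depth S/I^{(2)}.$$
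\end{lem}

\begin{proof}
By Lemma \ref{split} it suffices to show that
\begin{equation}\label{summands}
I\langle x_p\rangle=I_p,\qquad I^{(2)}\langle1\rangle=I,\qquad I^{(2)}\langle x_px_q\rangle=I_p\cap I_q.
\end{equation}
The first two equalities hold because $I$ is radical and $I^2\subseteq I^{(2)}\subseteq I$. By Lemma \ref{center}(b), only $p$ and $q$ can be centers of $x_px_qw^2$. Now $p$ is a center exactly when $x_qw^2\notin I$, that is, when $w\notin I_q$, and symmetrically for $q$. So Lemma \ref{center}(a) gives the third equality.
\end{proof}

Write $\partial_p=\partial/\partial x_p$, and list each edge $pq$ once, with $p<q$.

\begin{lem}\label{exact}
The maps $\partial(f)=(\partial_pf)_p$ and $\delta((f_p)_p)=(\partial_qf_p-\partial_pf_q)_{pq}$ define an exact sequence of $S$-modules
$$0\longrightarrow I/I^{(2)}\overset{\partial}{\longrightarrow}\bigoplus_{p\in[n]}(I_p/I)(-\e_p)\overset{\delta}{\longrightarrow}\bigoplus_{pq\in E(G)}\frac{S}{I_p+I_q}(-\e_p-\e_q)\longrightarrow0.$$
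It is $\ZZ^n$-graded, where $\e_p=\deg x_p$.
\end{lem}

\begin{proof}
By the Leibniz rule, $\partial_p$ induces an $S$-linear map $L\to S/L$ for every ideal $L$. It sends each generator of $I$ to $0$ or to a variable $x_q$ with $q\in N(p)$, so $\partial_p(I)\subseteq I_p$. Thus $\partial_p$ induces an $S$-linear map $I\to I_p/I$, and $\partial_q$ induces an $S$-linear map $I_p/I\to S/(I_p+I_q)$. Hence $\delta$ is well defined, and $\partial$ is well defined on $I$. With the indicated shifts, both preserve degrees.

Consider the multidegree of a monomial $u$. If $u\notin I$, all three terms vanish in this degree, so let $u\in I$. The summand of a vertex $p$ is nonzero in this degree exactly when $p$ is a center of $u$, and it is then spanned by $u/x_p$. The summand of an edge $pq$ is nonzero exactly when $x_px_q$ divides $u$ and $u/(x_px_q)$ lies in neither $I_p$ nor $I_q$. This says that both $p$ and $q$ are centers, and the summand is then spanned by $u/(x_px_q)$.

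By Lemma \ref{center}(a), it follows that $\partial$ kills $I^{(2)}$. Since centers have exponent $1$, the derivatives send these basis monomials to one another with coefficient $1$. So, according as $u$ has no center, one center or two centers, the three terms in this degree are
$$0\to0\to0,\qquad k\xrightarrow{\ 1\ }k\to0,\qquad k\xrightarrow{\ a\mapsto(a,a)\ }k^2\xrightarrow{\ (a,b)\mapsto a-b\ }k.$$
Each is a short exact sequence.
\end{proof}

\begin{thm}[Hoang, Minh and Trung]\label{Main}
For a graph $G$ with independence complex $\D$, the following are equivalent:
\begin{itemize}
\item[(i)] $S/I(G)^{(2)}$ is Cohen-Macaulay.
\item[(ii)] $\D$ is Cohen-Macaulay, and so is $\st_\D(p)\cup\st_\D(q)$ for every edge $pq$.
\item[(iii)] $G$ is Cohen-Macaulay, and for every edge $pq$ the graph $G_{pq}$ is Cohen-Macaulay with $\alpha(G_{pq})=\alpha(G)-1$.
\end{itemize}
\end{thm}

\begin{proof}
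(i)$\Longrightarrow$(ii):\quad The rings $S/I$ and $S/(I_p\cap I_q)$ have dimension at most $d$. By Lemma \ref{ineq}, they have depth at least $d$.

(ii)$\Longrightarrow$(iii):\quad By Lemma \ref{ineq}, $S/I_p$ and $S/I_q$ have depth at least $d$. The ring $S/(I_p\cap I_q)$ is Cohen-Macaulay and maps onto $S/I_p$, so it also has depth at least $d$. Lemma \ref{depth}(c), applied to
\begin{equation}\label{MV}
0\longrightarrow S/(I_p\cap I_q)\longrightarrow S/I_p\oplus S/I_q\longrightarrow S/(I_p+I_q)\longrightarrow0,
\end{equation}
gives $\depth S/(I_p+I_q)\ge d-1$. By \eqref{dict} and \eqref{dim}, this is the condition on $G_{pq}$ in (iii).

(iii)$\Longrightarrow$(i):\quad We have $\depth S/I_p\ge\depth S/I=d$ by Lemma \ref{ineq}. Lemma \ref{depth}(a), applied to
\begin{equation}\label{star}
0\longrightarrow I_p/I\longrightarrow S/I\longrightarrow S/I_p\longrightarrow0,
\end{equation}
gives $\depth I_p/I\ge d$. Each $S/(I_p+I_q)$ has depth $d-1$, so Lemmas \ref{exact} and \ref{depth}(a) give $\depth I/I^{(2)}\ge d$. Finally, Lemma \ref{depth}(b), applied to
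\begin{equation}\label{conormal}
0\longrightarrow I/I^{(2)}\longrightarrow S/I^{(2)}\longrightarrow S/I\longrightarrow0,
\end{equation}
gives $\depth S/I^{(2)}\ge d$.
\end{proof}

As in \cite{HMT}, a graph satisfying (iii) is called \emph{special Cohen-Macaulay}.

\begin{cor}[{\cite[Corollary 2.3]{HMT}}]
The ring $S/I^2$ is Cohen-Macaulay exactly when $G$ is special Cohen-Macaulay and triangle-free.
\end{cor}

\begin{proof}
If $S/I^2$ is Cohen-Macaulay, it has no embedded primes, so $I^2=I^{(2)}$. It remains to check the known fact (see \cite{SVV}) that this equality holds exactly when $G$ is triangle-free. The monomial of a triangle has degree $3$ and no center, so it lies in $I^{(2)}\setminus I^2$. Conversely, let $G$ be triangle-free and let $u\in I\setminus I^2$ be a monomial. The edges inside $\supp u$ meet pairwise, so they have a common vertex. Since $u\notin I^2$, some common vertex has exponent $1$ in $u$. It is a center, so $u\notin I^{(2)}$.
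\end{proof}

\begin{rem}
The same depth estimates, with any integer $t$ in place of $d$, show that $\depth S/I^{(2)}\ge t$ if and only if $\depth S/I\ge t$ and $\depth S/(I_p+I_q)\ge t-1$ for all edges $pq$. Thus every graph satisfies
$$\depth S/I^{(2)}=\min\Big\{\depth S/I,\ \ 1+\min_{pq\in E(G)}\depth k[\D(G_{pq})]\Big\}.$$
Depth formulas for powers of edge ideals are the subject of the recent preprint \cite{DF}, and we claim no priority for this one.
\end{rem}

\section{Generalized Cohen-Macaulayness and Buchsbaumness}

The ring $S/I^{(2)}$ is \emph{generalized Cohen-Macaulay} if $H^i_\m(S/I^{(2)})$ has finite length for all $i<d$. It is \emph{$1$-Buchsbaum} if $\m$ kills these modules. Buchsbaum rings are $1$-Buchsbaum. Conversely, a standard graded $k$-algebra is Buchsbaum if its local cohomology modules below the dimension are all concentrated in one common degree \cite[Chapter I, Proposition 3.10]{SV}.

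In this section we also use Hochster's formula \cite[Theorem 5.3.8]{BH}. For a complex $\Gamma$, the space $H^i_\m(k[\Gamma])_{\mathbf a}$ vanishes unless $\mathbf a\le\mathbf 0$ and $F=\{j:a_j<0\}$ is a face, and it then has the dimension of $\widetilde H_{i-|F|-1}(\lk_\Gamma F;k)$. The formula has two immediate consequences:
\begin{itemize}
\item[(H1)] If $H^i_\m(k[\Gamma])$ has finite length, it is concentrated in degree $\mathbf 0$.
\item[(H2)] $H^i_\m(k[\Gamma])$ has finite length for all $i<t$ if and only if $\depth k[\lk_\Gamma v]\ge t-1$ for every vertex $v$ of $\Gamma$.
\end{itemize}
Both theorems below are due to \cite[Section 3]{HMT}.

\begin{thm}\label{gCM}
If $S/I^{(2)}$ is generalized Cohen-Macaulay and $i<d$, then $H^i_\m(S/I^{(2)})$ is concentrated in the degrees $\mathbf 0$, $\e_p$ with $p\in[n]$, and $\e_p+\e_q$ with $pq\in E(G)$.
\end{thm}

\begin{proof}
Let $i<d$. By Lemma \ref{split} and \eqref{summands}, the modules $H^i_\m(S/I)$, $H^i_\m(S/I_p)$ and $H^i_\m(S/(I_p\cap I_q))$ have finite length. By \eqref{MV}, so does $H^{i-1}_\m(S/(I_p+I_q))$. All of them lie in degree $\mathbf 0$ by (H1), and hence so does $H^i_\m(I_p/I)$ by \eqref{star}. Now apply the long exact sequences of Lemma \ref{exact} and \eqref{conormal}.
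\end{proof}

For a vertex $v$, put $G_v=G\setminus(\{v\}\cup N(v))$, so that $\D(G_v)=\lk_\D v$.

\begin{thm}
The following are equivalent:
\begin{itemize}
\item[(i)] $S/I^{(2)}$ is Buchsbaum.
\item[(ii)] $S/I^{(2)}$ is $1$-Buchsbaum.
\item[(iii)] $G$ is Cohen-Macaulay and $S/I^{(2)}$ is generalized Cohen-Macaulay.
\item[(iv)] $G$ is Cohen-Macaulay and every $G_v$ is special Cohen-Macaulay.
\end{itemize}
\end{thm}

\begin{proof}
We have recalled that (i) implies (ii).

(ii)$\Longrightarrow$(iii):\quad An Artinian module killed by $\m$ has finite length, so $S/I^{(2)}$ is generalized Cohen-Macaulay. By the previous proof, $H^i_\m(S/I)$ lies in degree $\mathbf 0$ for $i<d$. Invert the variables of a set $F\subseteq[n]$. The degree $\mathbf 0$ part of $S/I$ and the degree $\mathbf 0$ and $\e_1$ parts of $S/I^{(2)}$ then become $k$ if $F$ is independent, and $0$ otherwise. So the \v Cech complex gives isomorphisms
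$$H^i_\m(S/I)_{\mathbf 0}\longleftarrow H^i_\m(S/I^{(2)})_{\mathbf 0}\overset{x_1}{\longrightarrow}H^i_\m(S/I^{(2)})_{\e_1}.$$
The second map is zero for $i<d$ by (ii). Hence $G$ is Cohen-Macaulay.

From now on $G$ is Cohen-Macaulay. Then $\depth I_p/I\ge d$, so Lemma \ref{exact} and \eqref{conormal} give
\begin{equation}\label{lc}
H^i_\m(S/I^{(2)})\cong\bigoplus_{pq\in E(G)}H^{i-1}_\m(k[\D(G_{pq})])(-\e_p-\e_q)\qquad\text{for } i<d.
\end{equation}

(iii)$\Longrightarrow$(i):\quad By (H1), the modules in \eqref{lc} are concentrated in total degree $2$.

(iii)$\Longleftrightarrow$(iv):\quad By \eqref{lc} and (H2), condition (iii) says that $k[\D((G_{pq})_v)]$ has depth at least $d-2$ for every edge $pq$ and every vertex $v$ of $G_{pq}$. Now $v$ is a vertex of $G_{pq}$ exactly when $pq$ is an edge of $G_v$, and then $(G_{pq})_v=(G_v)_{pq}$. By Lemma \ref{ineq}, $S/I_v=k[\D(G_v)][x_v]$ is Cohen-Macaulay of dimension $d$, so $G_v$ is Cohen-Macaulay with $\alpha(G_v)=d-1$. By \eqref{dim} for $G_v$, the depth condition is therefore (iv).
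\end{proof}

\end{document}
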